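\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear]{natbib}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\be}{\mathbf e}
\newcommand{\ds}[1]{\langle #1\rangle}

\title{Rational Under-learning without Dynamic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who cares about future profit has a reason to vary its price. Kaji,
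Kandori and Yamamoto showed that this reason is too weak. When a discounting
Bayesian chooses the regressor of a Gaussian linear regression, every optimal
policy fails to learn the slope at almost every regular parameter, and
incorrect Berk--Nash equilibria persist from concentrated priors. We give a
short, self-contained proof of both results under the same assumptions. The
proof follows one number, the sensitivity of the myopic action to the next
observation. A comparison with holding the action fixed shows that this number
bounds optimal experimentation, up to a quadratic term. A Taylor expansion
shows that a fractional power of it contracts in conditional mean. No value
function, auxiliary control problem or prior result on smooth decision rules
is needed.
\par\medskip
\noindent\textbf{Keywords:} Bayesian learning, incomplete learning, optimal
experimentation, myopic action, supermartingale.
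\end{abstract}

\section{Introduction}

A seller learns how demand responds to price only by charging different
prices. An advertiser learns the return to a campaign only by changing its
size. Such variation costs profit today and improves decisions tomorrow. Will a
decision maker who weighs the two correctly end up knowing the truth?

That the answer can be no has been understood since \citet{rothschild1974}; see
\citet{ek1988} and \citet{kn1989} for discounted Bayesian control, and
\citet{lr1982}, \citet{dbz2014} and \citet{kz2018} for certainty-equivalent
rules. \citet{kky2}, henceforth Part~II, prove a much stronger statement for
the Gaussian linear regression. Their two main results, Theorems~5 and~6 of
that paper, hold for every discount factor below one and every optimal policy.
The local one says that beliefs which start concentrated near a regular
Berk--Nash equilibrium stay near it with high probability. The global one says
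that the limiting slope estimate is almost surely wrong at almost every regular
parameter.

Their proof, the only one we know of, is long because an optimal policy need
not be smooth. Part~II builds an auxiliary Bellman problem, proves that its
value has three Lipschitz derivatives, estimates the derivatives of its
maximizer, and compares the auxiliary value with the true one. It then invokes
a trapping lemma and an exclusion theorem from \citet{kky1}, henceforth Part~I.
Optima at the boundary of the action set require a further argument with
Hellinger distances.

We prove both results from two estimates. The smooth rule we use is the myopic
one, which the implicit function theorem supplies. Let \(\gamma\) be its
sensitivity to the next prediction error. The first estimate says that an
optimal action is within a multiple of \(|\gamma|\) of the myopic action, up to
a quadratic term (Theorem~\ref{thm:comparison}). The reason is that information
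is valuable only to the extent that it moves the myopic action. The second says
that \(|\gamma|^{9/10}\) contracts in conditional mean, up to a summable error
(Theorem~\ref{thm:contraction}). The local result follows by summing this
inequality. The global result follows because, on a path of complete learning,
the inequality forces slope precision to grow at least like \(t^{2/3}\), and
beliefs that converge so fast move the action too little to produce more than
\(t^{1/3}\log t\).

Several ingredients are borrowed. Comparing an optimal policy with holding the
myopic action forever is a standard device. \citet{rsv2010} use it to bound
total experimentation, and Part~II uses it to show that actions converge. The
weight \(y^4e^{c_0y}\) with which we control large belief revisions is taken
from the supplement of Part~II. The mechanism behind the second estimate, a
contractive feedback between belief revisions and action changes under a
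transversality condition, is due to Part~I. Fractional powers are the classical
way to exploit multiplicative noise \citep{khasminskii2012,abr2009}, and our
handling of summable errors follows \citet{rs1971}. What we add is the bound of
Theorem~\ref{thm:comparison}, the observation that a single recursion for
\(\gamma\) absorbs an error of that size, and the comparison of growth rates.
These replace the transfer and smooth-approximation theorems of Part~II, which
we neither use nor reprove. The proofs rely only on textbook calculus and
probability.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:estimates} states
the two estimates, and Section~\ref{sec:main} states the local and global
results. All proofs are in the Appendix.

\section{Model}\label{sec:model}

The model is that of Part~II. Actions lie in \(X=[\underline x,\overline x]\)
with \(\underline x<\overline x\), and the action \(x_t\) produces the outcome
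\[
 y_t=\vartheta\cdot d(x_t)+\varepsilon_t,\qquad d(x)=(1,x)^\top,
 \qquad t=1,2,\dots
\]
The parameter \(\vartheta=(\alpha,\beta)\) has a nondegenerate Gaussian prior
\(\mu\), and the shocks \(\varepsilon_t\) are iid standard normal. A
\textit{policy} \(\pi\) makes \(x_{t+1}\) a Borel function of \(y_1,\dots,y_t\)
and iid uniform seeds \(\zeta_1,\dots,\zeta_{t+1}\); these variables generate
\(\F_t\). Parameter, shocks and seeds are independent. We write \(P^{\mu,\pi}\)
for the joint law and \(P^\pi_\vartheta\) for the law at a fixed truth, so that
\(P^{\mu,\pi}\) is the \(\mu\)-mixture of the laws \(P^\pi_\vartheta\).

\subsection{Posterior beliefs}

Given \(\F_t\), the posterior is \(N(\theta_t,\Sigma_t)\) with
\(\theta_t=(a_t,b_t)\). We call \(s_t=(\theta_t,\Sigma_t)\) the \textit{state}.
Put
\[
 k_t=\Sigma_td(x_{t+1}),\qquad \tau_t=k_t\cdot d(x_{t+1}),\qquad
 I_{t+1}=y_{t+1}-\theta_t\cdot d(x_{t+1}).
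\]
Under \(P^{\mu,\pi}\), the prediction error \(I_{t+1}\) is \(N(0,1+\tau_t)\)
given \(\F_t\), and Bayes' rule reads
\begin{equation}\label{eq:update}
 \theta_{t+1}=\theta_t+\frac{k_tI_{t+1}}{1+\tau_t},\qquad
 \Sigma_{t+1}=\Sigma_t-\frac{k_tk_t^\top}{1+\tau_t}.
\end{equation}
Let \(\be_1,\be_2\) be the unit vectors. A positive-definite \(\Sigma\) has a
unique representation
\[
 \Sigma=u\,\be_1\be_1^\top+w\,nn^\top,\qquad n=(-\bar x,1)^\top,\qquad
 u=1/A>0,\qquad w=1/V>0.
\]
Its inverse is \(A\,d(\bar x)d(\bar x)^\top+V\be_2\be_2^\top\), and
\begin{equation}\label{eq:gain}
 \Sigma d(x)=u\be_1+w(x-\bar x)n,\qquad
 d(x)^\top\Sigma d(x)=u+w(x-\bar x)^2,\qquad \Sigma\be_2=wn.
\end{equation}
With \(D_t=x_{t+1}-\bar x_t\), the covariance update becomes
\begin{equation}\label{eq:design}
 A_{t+1}=A_t+1,\qquad \bar x_{t+1}=\bar x_t+\frac{D_t}{A_t+1},\qquad
 V_{t+1}=V_t+\frac{A_t}{A_t+1}D_t^2 .
\end{equation}
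Thus \(\bar x_t\) is a running average of the actions, and the \textit{slope
precision} \(V_t\) increases to a limit \(V_\infty\le\infty\).

\subsection{Payoffs and optimal policies}

The period payoff is \(U(x,y)\). Our assumption on it is the one in Part~II.

\begin{assumption}\label{ass:payoff}
The payoff is Borel in \(y\) and \(C^4\) in \(x\in X\), with one-sided
derivatives at the endpoints. For some finite \(C\) and \(c_U\ge0\), we have
\(|\partial_x^jU(x,y)|\le Ce^{c_U|y|}\) on \(X\times\R\) for \(0\le j\le4\).
\end{assumption}

For standard normal \(Z\), let \(G(x,m)=E[U(x,m+Z)]\). The expected payoff of
\(x\) at the state \(s=(\theta,\Sigma)\) is
\[
 g(x;s)=E\Bigl[U\Bigl(x,\ \theta\cdot d(x)
 +\sqrt{1+d(x)^\top\Sigma d(x)}\,Z\Bigr)\Bigr].
\]
Fix \(\delta\in[0,1)\). If \(\delta>0\), a policy is \textit{optimal} for
\(\mu\) when it maximizes
\(E^{\mu,\pi}\sum_{t\ge0}\delta^tU(x_{t+1},y_{t+1})\). If \(\delta=0\), it is
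optimal when \(x_{t+1}\) maximizes \(g(\cdot;s_t)\) almost surely at every
date. Optimal policies may randomize and may depend on the whole history.

\subsection{Regular parameters and examples}

Suppose that the complete-information payoff \(x\mapsto G(x,a+bx)\) at
\(\theta=(a,b)\) has a unique maximizer \(\hat x\) on \(X\). We write
\(\theta\in\Theta^I\) if \(\hat x\) is interior, the second derivative there is
negative, and \(G_m(\hat x,a+b\hat x)\ne0\). We write \(\theta\in\Theta^B\) if
\(\hat x\) is an endpoint and the first derivative there is nonzero, so that it
points out of \(X\). The \textit{regular} parameters form the set
\(\Theta^R=\Theta^I\cup\Theta^B\).

Given the truth \(\vartheta\), a triple \((a^e,b^e,x^e)\) is an
\textit{interior regular Berk--Nash equilibrium} \citep[cf.][]{ep2016} if
\(\theta^e=(a^e,b^e)\) lies in \(\Theta^I\), its maximizer is \(x^e\), and
\begin{equation}\label{eq:nosurprise}
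 a^e+b^ex^e=\alpha+\beta x^e .
\end{equation}
Two examples from Part~II will illustrate the argument.

\begin{example}[Advertising]\label{ex:ad}
Let \(U(x,y)=y-x^2/2\). If \(b\) is interior to \(X\), then
\(\theta\in\Theta^I\), and the myopic action is \(b\).
\end{example}

\begin{example}[Pricing]\label{ex:price}
Let \(U(x,y)=xy\), with positive prices. If \(b<0\) and \(-a/(2b)\) is interior
to \(X\), then \(\theta\in\Theta^I\), and the myopic action is \(-a/(2b)\).
\end{example}

\section{Comparison and contraction}\label{sec:estimates}

Throughout this section we fix \(\delta\) and a parameter
\(\hat\theta\in\Theta^R\) with maximizer \(\hat x\). Constants may depend on
\(U\), \(X\), \(\delta\) and \(\hat\theta\), but not on the prior or the
policy. For the purpose of differentiation, states range over all pairs of a
vector and a symmetric matrix. With \(\|\cdot\|\) the operator norm, put
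\[
 \N(\rho)=\{(\theta,\Sigma):|\theta-\hat\theta|\le\rho,\ \|\Sigma\|\le\rho\}.
\]
The first lemma describes the myopic action. The proof is in
Appendix~\ref{app:prelim}.

\begin{lemma}[Myopic action]\label{lem:myopic}
There are \(\rho\in(0,1]\), \(c>0\), \(C<\infty\) and a \(C^3\) function
\(\xi\) of the state such that, for \(s,s'\in\N(\rho)\) and \(x\in X\), the
action \(\xi(s)\) is the unique maximizer of \(g(\cdot;s)\) and
\begin{equation}\label{eq:myopic}
 g(x;s)-g(\xi(s');s)\le-c|x-\xi(s')|^2+C|\xi(s)-\xi(s')|^2 .
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(\hat\theta\in\Theta^B\), then \(\xi\equiv\hat x\).
\item If \(\hat\theta\in\Theta^I\), then \(\xi\) has compact support,
\(\nabla_\theta\xi(\hat\theta,0)\cdot(-\hat x,1)\ne0\), and \(\xi(s)=\hat x\)
at every \(s\in\N(\rho)\) with \(g_x(\hat x;s)=0\).
\end{enumerate}
\end{lemma}

Define
\[
 v(s)=\nabla_\theta\xi(s),\qquad q(s)=\Sigma d(\xi(s)),\qquad
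 \gamma(s)=v(s)\cdot q(s).
\]
If the myopic action is played, then by \eqref{eq:update} the posterior mean
moves by \(qI/(1+\tau)\), and the myopic action moves by \(\gamma I/(1+\tau)\)
to first order. We call \(\gamma\) the \textit{sensitivity}. It is a bounded
function, and it vanishes identically when \(\hat\theta\in\Theta^B\). The next
theorem shows that it controls optimal experimentation. The proof is in
Appendix~\ref{app:comparison}.

\begin{theorem}[Comparison with the myopic action]\label{thm:comparison}
There are \(\sigma\in(0,\rho)\) and \(C<\infty\) with the following property.
Let \(\pi\) be optimal for a prior \(\mu\). Almost surely under \(P^{\mu,\pi}\)
and under every \(P^\pi_\vartheta\), whenever \(s=s_t\) lies in \(\N(\sigma)\),
the action \(x=x_{t+1}\) satisfies
\begin{equation}\label{eq:comparison}
 |x-\xi(s)|\le C\bigl(|\gamma(s)|+|q(s)|^2\bigr).
\end{equation}
\end{theorem}

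To see why, compare the policy with holding \(\xi(s)\) forever. Deviations of
size \(z\) cost a multiple of \(z^2\). They can be repaid only by movements of
the myopic action, whose mean square is of order
\(\gamma^2+|q|^4+\sigma^2z^2\). The last term is the extra information that the
deviations generate. For small \(\sigma\) it cannot cover their cost, and
\eqref{eq:comparison} follows.

Now let \(\hat\theta\in\Theta^I\). Call a state with positive-definite
covariance \textit{\(\eta\)-settled} if
\[
 |\theta-\hat\theta|\le\eta,\qquad |\xi(s)-\bar x|\le\eta,\qquad
 w\le\eta,\qquad u\le\eta w .
\]
At such a state, every action that obeys \eqref{eq:comparison} makes the
sensitivity contract. We allow a small bias in the prediction error, so that
one statement serves for both probability laws. From now on \(p=9/10\). The
proof is in Appendix~\ref{app:contraction}.

\begin{theorem}[Contraction of the sensitivity]\label{thm:contraction}
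Let \(\hat\theta\in\Theta^I\). There are \(c>0\) and \(C<\infty\) such that the
following holds for all sufficiently small \(\eta>0\). Let \(s\) be
\(\eta\)-settled, let \(x\in X\) satisfy \eqref{eq:comparison}, and put
\(k=\Sigma d(x)\) and \(\tau=k\cdot d(x)\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have \(s\in\N(\sigma)\), \(\tau\le1\) and
\(|k|\le C(|\gamma(s)|+u)\).
\item Let \(s^+\) be the update \eqref{eq:update} of \(s\) after a normal
prediction error \(I\) with \(|EI|\le\eta w\) and variance in \([1,2]\). Then
\begin{equation}\label{eq:contraction}
 E|\gamma(s^+)|^p\le\bigl(1-\tfrac34u-cw^2\bigr)|\gamma(s)|^p+Cu^{2p}.
\end{equation}
\end{enumerate}
\end{theorem}

In Example~\ref{ex:ad}, \(\gamma=w(b-\bar x)\). For a myopic firm, one period
multiplies the gap \(b-\bar x\) by exactly \(1-u/(1+u)+wI/(1+\tau)\). Averaging
thus explains the term in \(u\), and concavity of the \(p\)th power explains
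the term in \(w^2\). In Example~\ref{ex:price}, the gap \(\xi-\bar x\) also
receives additive shocks of order \(u\) from revisions of the intercept, and
\(u_t^p\) is not summable. The sensitivity counts both kinds of revision
together. Its additive shocks are of order \(u^2\), and \(u_t^{2p}\) is
summable.

\section{Implications for optimal policies}\label{sec:main}

\subsection{Persistence near an incorrect equilibrium}

The first main result keeps the posterior near a given equilibrium. It uses the
term \(cw^2\) in \eqref{eq:contraction}. The proof is in
Appendix~\ref{app:main}.

\begin{theorem}[Local persistence]\label{thm:local}
Let \(\delta\in[0,1)\), and let \((a^e,b^e,x^e)\) be an interior regular
Berk--Nash equilibrium for the truth \(\vartheta\). There is
\(\overline V<\infty\) such that, for all \(r>0\), \(V^e\ge\overline V\) and
\(\epsilon\in(0,1)\), one can find \(\overline A<\infty\) and \(r_0>0\) as
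follows. If the prior \(\mu\) satisfies
\[
 A_0>\overline A,\qquad
 |a_0-a^e|+|b_0-b^e|+|\bar x_0-x^e|+|V_0-V^e|<r_0,
\]
and \(\pi\) is optimal for \(\mu\), then on an event of
\(P^\pi_\vartheta\)-probability at least \(1-\epsilon\):
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(|a_t-a^e|+|b_t-b^e|+|\bar x_t-x^e|<r\) and \(V^e/2\le V_t\le2V^e\) at
all dates;
\item \(a_t\), \(b_t\), \(\bar x_t\) and \(V_t\) have finite limits,
\(D_t\to0\), \(x_{t+1}\to\bar x_\infty\), and
\(a_\infty+b_\infty\bar x_\infty=\alpha+\beta\bar x_\infty\);
\item \(b_\infty\ne\beta\), provided that \(b^e\ne\beta\).
\end{enumerate}
\end{theorem}

The admissible priors form a nonempty open set, since
\((a_0,b_0,A_0,\bar x_0,V_0)\) are coordinates for nondegenerate Gaussian
priors. The theorem contains Theorem~5 of Part~II, in which \(r\) is small and
the threshold \(\overline V\) may depend on \(r\).

\subsection{Almost sure failure of complete learning}

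The second main result is Theorem~6 of Part~II. It uses the term \(\frac34u\)
in \eqref{eq:contraction}. Let
\(\W=\{V_\infty<\infty,\ b_t\to b_\infty\ne\beta\}\). The proof is in
Appendix~\ref{app:main}.

\begin{theorem}[Generic incorrect learning]\label{thm:global}
Let \(\delta\in[0,1)\), and let \(\pi\) be optimal for a nondegenerate Gaussian
prior \(\mu\). Every Borel set \(B\subseteq\Theta^R\) satisfies
\[
 P^{\mu,\pi}(\W,\ \vartheta\in B)=\mu(B).
\]
Moreover, \(P^\pi_\vartheta(\W)=1\) at Lebesgue-almost every
\(\vartheta\in\Theta^R\).
\end{theorem}

The set \(\Theta^R\) is open, so we may take \(B=\Theta^R\). This gives
Corollary~7 of Part~II.

\begin{corollary}[Learning is suboptimal]
If \(P^{\mu,\pi}(V_\infty=\infty,\ \vartheta\in\Theta^R)>0\), then there is no
\(\delta\in[0,1)\) at which \(\pi\) is optimal for \(\mu\).
\end{corollary}

\section{Conclusion}

Rational under-learning can be proved without approximating the solution of the
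dynamic program. Optimality enters our argument once, through the requirement
that continuing with the policy be at least as good as holding the current
myopic action forever. Both main results therefore hold for every policy that
meets this requirement almost surely at every date. Such a policy experiments
only in proportion to what the next observation can change, and that quantity
decays too quickly for the slope to be learned.

\appendix
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{Posterior limits and the myopic action}\label{app:prelim}

In the appendices, \(c>0\) and \(C<\infty\) may change from line to line.
Assumption~\ref{ass:payoff} gives \(c_0\ge0\) with
\(|U(x,\vartheta\cdot d(x)+\varepsilon)|\le Ce^{c_0|\vartheta|+c_U|\varepsilon|}\).
Hence discounted payoffs are absolutely integrable under every policy, and
\begin{equation}\label{eq:growth}
 |g(x;s)|\le Ce^{c_0|\theta|}\qquad\text{if }\Sigma\succeq0\text{ and }
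 \|\Sigma\|\le1 .
\end{equation}

\begin{lemma}[Posterior limits]\label{lem:limits}
For every policy, the following hold \(P^{\mu,\pi}\)-almost surely.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\theta_t\) converges, and
\(|\theta_t-\vartheta|^2\le4\|\Sigma_t\|\log t\) for all large \(t\).
\item If \(V_\infty=\infty\), then \(s_t\to(\vartheta,0)\).
\item If \(V_\infty<\infty\), then \(b_\infty\ne\beta\).
\end{enumerate}
\end{lemma}

\begin{proof}
The martingale \(\theta_t=E[\vartheta\mid\F_t]\) converges. The vector
\(N_t=\Sigma_t^{-1/2}(\vartheta-\theta_t)\) is standard bivariate normal, so
\(|N_t|^2>4\log t\) has probability \(t^{-2}\). The Borel--Cantelli lemma gives
(i). If \(V_\infty=\infty\), then \(\Sigma_t\to0\), because \(\bar x_t\) is
bounded. Fatou's lemma gives \(\liminf|N_t|<\infty\), so the limit of
\(\theta_t\) is \(\vartheta\). Finally, \(\sqrt{V_t}(\beta-b_t)\) is standard
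normal for every \(t\), so by Fatou's lemma it tends to zero with probability
zero. It does tend to zero on \(\{V_\infty<\infty,\ b_\infty=\beta\}\), which
proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:myopic}]
Write \(g(x;s)\) as the integral of \(U(x,y)\) against a normal density in
\(y\). For \(s\) near \(\hat s=(\hat\theta,0)\), the mean of this density is
bounded and its variance lies in \([1/2,2]\). The derivatives of the integrand
in \((x,s)\), up to order four, are then dominated by
\(C(1+|y|)^8e^{c_U|y|-y^2/8}\). So \(g\) is \(C^4\) in \((x,s)\).

Let \(\hat\theta\in\Theta^I\). Choose a compact interval \(J\) around
\(\hat x\) on which \(g_{xx}(\cdot;\hat s)<0\). For \(s\) near \(\hat s\), we
have \(g_{xx}\le-c\) on \(J\), and the implicit function theorem gives a
\(C^3\) critical point \(\xi(s)\), the only one in \(J\). Since \(\hat x\) is
the unique maximizer at \(\hat s\), compactness gives
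\(g(x;s)\le g(\xi(s);s)-c\) for \(x\notin J\). If instead
\(\hat\theta\in\Theta^B\), put \(\xi=\hat x\) and argue in the same way with a
one-sided interval \(J\) on which \(|g_x|\ge c\). In both cases, for \(s,s'\)
near \(\hat s\) and \(x\in X\),
\begin{align*}
 g(x;s)-g(\xi(s);s)&\le-c|x-\xi(s)|^2,\\
 g(\xi(s);s)-g(\xi(s');s)&\le C|\xi(s)-\xi(s')|^2 .
\end{align*}
The second line follows from the first-order condition in the interior case and
is trivial in the boundary case. Adding the two lines and using
\(|x-\xi(s)|^2\ge\frac12|x-\xi(s')|^2-|\xi(s)-\xi(s')|^2\) gives
\eqref{eq:myopic}. The strict inequalities that define regularity persist near
\(\hat\theta\), so \(\Theta^R\) is open.

In the interior case, \(g_x(\hat x;\theta,0)=G_x+bG_m\), evaluated at
\((\hat x,a+b\hat x)\). Moving \(\theta\) in the direction \((-\hat x,1)\)
leaves this point fixed, so the directional derivative of \(g_x\) is \(G_m\).
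Hence \(\nabla_\theta\xi(\hat s)\cdot(-\hat x,1)=-G_m/g_{xx}\ne0\). Finally,
take \(\rho\) small and multiply \(\xi\) by a smooth cutoff that equals one
near \(\N(\rho)\).
\end{proof}

\section{Proof of the comparison theorem}\label{app:comparison}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
The vector \((\zeta_1,\dots,\zeta_{t+1},y_1,\dots,y_t)\) has a strictly
positive density on \([0,1]^{t+1}\times\R^t\) under \(P^{\mu,\pi}\) and under
each \(P^\pi_\vartheta\). These laws thus have the same null sets in \(\F_t\),
and it suffices to work under \(P^{\mu,\pi}\). If \(\delta=0\), then
\(x_{t+1}=\xi(s_t)\), so let \(\delta>0\). We take \(\sigma\le\rho/2\) small;
no constant below depends on it.

Fix a date at which the state lies in \(\N(\sigma)\) and relabel it as \(0\).
Let \(E\) denote expectation given the information at that date, and evaluate
\(\xi\), \(v\), \(q\) and \(\gamma\) at \(s_0\). Put
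\[
 z_j=x_{j+1}-\xi,\qquad L_j=v\cdot(\theta_j-\theta_0),\qquad
 R_j=|\theta_j-\theta_0|,\qquad S_j=\|\Sigma_j-\Sigma_0\|.
\]
Since \(0\preceq\Sigma_j\preceq\Sigma_0\), we have \(\|\Sigma_j\|\le\sigma\),
\(S_j\le\sigma\) and \(|k_j|\le C\sigma\). For a nonnegative process \(f\),
write \(\ds f=\sum_{j\ge0}\delta^jEf_j\). Let \(\Psi(y)=y^4e^{c_0y}\).

\emph{Holding the action fixed.} Playing \(\xi\) forever yields, in each
period, the expected payoff \(g(\xi;s_0)\). This equals \(Eg(\xi;s_j)\) by
iterated expectations. Therefore, almost surely,
\begin{equation}\label{eq:hold}
 \sum_{j\ge0}\delta^jE\bigl[g(x_{j+1};s_j)-g(\xi;s_j)\bigr]\ge0 .
\end{equation}
Otherwise, switching to the constant action \(\xi\) on the event where
\eqref{eq:hold} fails would improve on \(\pi\). We claim that
\[
 g(x_{j+1};s_j)-g(\xi;s_j)\le-cz_j^2+C\bigl(L_j^2+S_j^2+\Psi(R_j)\bigr).
\]
If \(s_j\in\N(\rho)\), this follows from \eqref{eq:myopic} and the expansion
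\(\xi(s_j)-\xi=L_j+O(R_j^2+S_j)\). If not, then \(R_j>\rho/2\), and by
\eqref{eq:growth} both payoffs and \(z_j^2\) are at most \(C\Psi(R_j)\) in
absolute value. With \eqref{eq:hold}, the claim gives
\begin{equation}\label{eq:cost}
 \ds{z^2}\le C\bigl(\ds{L^2}+\ds{S^2}+\ds{\Psi(R)}\bigr).
\end{equation}

\emph{Movement of beliefs.} Fix \(\chi>1\) with \(\delta\chi^3<1\). For
\(y,y'\ge0\) and \(i\in\{2,4\}\), we have \((y+y')^i\le\chi y^i+C(y')^i\). By
\eqref{eq:update}, \(L_j\) is a martingale and \(S_{j+1}\le S_j+|k_j|^2\), so
\[
 EL_{j+1}^2\le EL_j^2+E(v\cdot k_j)^2,\qquad
 ES_{j+1}^2\le\chi ES_j^2+CE|k_j|^4 .
\]
Also \(R_{j+1}\le R_j+|k_j||Z|\), where \(Z=I_{j+1}/\sqrt{1+\tau_j}\) is
standard normal given \(\F_j\). For small \(\sigma\), the conditional mean of
\(e^{c_0|k_j||Z|}\) is at most \(\chi\), and
\[
 E[\Psi(R_{j+1})\mid\F_j]\le\chi^2\Psi(R_j)+C|k_j|^4e^{c_0R_j}
 \le\chi^3\Psi(R_j)+C|k_j|^4 .
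\]
The last step uses \(e^{c_0y}\le e^{c_0}+\Psi(y)\) and \(|k_j|\le C\sigma\).
All three recursions start at zero and have growth factor at most \(\chi^3\).
Iterating them and summing against \(\delta^j\) gives
\begin{equation}\label{eq:move}
 \ds{L^2}\le C\ds{(v\cdot k)^2},\qquad
 \ds{S^2}+\ds{\Psi(R)}\le C\ds{|k|^4}.
\end{equation}

\emph{Absorbing the extra information.} Since
\(k_j=q+(\Sigma_j-\Sigma_0)d(\xi)+z_j\Sigma_j\be_2\), we have
\(|k_j-q|\le C(S_j+\sigma|z_j|)\). Hence
\begin{align*}
 \ds{|k|^4}&\le C\bigl(|q|^4+\sigma^2\ds{S^2}+\sigma^2\ds{z^2}\bigr),\\
 \ds{(v\cdot k)^2}&\le C\bigl(\gamma^2+\ds{S^2}+\sigma^2\ds{z^2}\bigr).
\end{align*}
Every sum here is finite, because its terms are bounded. By \eqref{eq:move},
for small \(\sigma\) the term \(\sigma^2\ds{S^2}\) in the first line can be
absorbed into its left side. Substituting into \eqref{eq:move} and
\eqref{eq:cost} then gives
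\[
 \ds{z^2}\le C\bigl(\gamma^2+|q|^4+\sigma^2\ds{z^2}\bigr).
\]
For small \(\sigma\) the last term is absorbed as well. Since
\(z_0^2\le\ds{z^2}\), this proves \eqref{eq:comparison}.
\end{proof}

\section{Proof of the contraction theorem}\label{app:contraction}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
No constant below depends on \(\eta\). Evaluate \(\xi\), \(v\), \(q\) and
\(\gamma\) at \(s\), and put
\[
 z=x-\xi,\qquad \lambda=v\cdot n,\qquad K=|\gamma|+u .
\]

\emph{Orders of magnitude.} Since \(\xi\) is bounded, so is \(\bar x\), and
\(\|\Sigma\|\le Cw\le C\eta\). Thus \(s\in\N(\sigma)\) for small \(\eta\), and
\(|\bar x-\hat x|\le C\eta\). Lemma~\ref{lem:myopic}(ii) then gives
\(c\le|\lambda|\le C\). By \eqref{eq:gain},
\[
 q=u\be_1+w(\xi-\bar x)n,\qquad
 \gamma=u\,v\cdot\be_1+\lambda w(\xi-\bar x),\qquad k=q+zwn .
\]
The second identity shows that \(K\le C\eta w\) and \(w|\xi-\bar x|\le CK\). So
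\(|q|\le CK\), and \eqref{eq:comparison} gives \(|z|\le C(|\gamma|+u^2)\).
Consequently,
\begin{equation}\label{eq:sizes}
 |k|\le CK,\qquad u\le\tau\le C\eta w,\qquad
 v\cdot k=\gamma+\lambda wz=(1+O(w))\gamma+O(u^2).
\end{equation}
This proves (i).

\emph{One step of the sensitivity.} The matrix
\(\Sigma^+=\Sigma-kk^\top/(1+\tau)\) does not depend on \(I\). Holding it
fixed, define \(f(s')=v(s')^\top\Sigma^+d(\xi(s'))\), so that
\(\gamma(s^+)=f(s^+)\). The first and second derivatives of \(f\) are \(O(w)\)
everywhere. Taylor's theorem and \eqref{eq:update} give
\[
 f(s^+)=f(s)+\nabla_\theta f(s)\cdot\frac{kI}{1+\tau}
 +O\bigl(wK^2(1+I^2)\bigr).
\]
Using \(k\cdot d(\xi)=\tau-z\,k\cdot\be_2\), \(\Sigma\be_2=wn\) and
\(\Sigma d(\xi)=q\), we compute
\begin{align*}
 f(s)&=\gamma-\frac{(v\cdot k)(k\cdot d(\xi))}{1+\tau}
      =\gamma-\frac{(v\cdot k)\,\tau}{1+\tau}+O(K^3),\\
 \nabla_\theta f(s)&=(v^\top\Sigma^+\be_2)\,v
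      +(\nabla^2_\theta\xi)\,\Sigma^+d(\xi)=\lambda wv+O(K).
\end{align*}
Therefore
\[
 \gamma(s^+)=\gamma+(v\cdot k)\frac{\lambda wI-\tau}{1+\tau}
 +O(K^2)\,I+O\bigl(wK^2(1+I^2)\bigr),
\]
where only the last \(O\)-term depends on \(I\). Since
\(K^2\le C\eta w|\gamma|+2u^2\), every quantity of order \(K^2\) can be written
as \(O(\eta w)\gamma+O(u^2)\). With \eqref{eq:sizes}, this yields
\begin{align}
 \gamma(s^+)&=\gamma\,(1+Y)+O\bigl(u^2(1+I^2)\bigr),\label{eq:recursion}\\
 Y&=-(1+O(\eta))\,\tau+(\lambda+O(\eta))\,wI+O\bigl(\eta w^2(1+I^2)\bigr),
 \notag
\end{align}
where the two terms \(O(\eta)\) do not depend on \(I\).

\emph{The fractional moment.} Recall that \(|EI|\le\eta w\),
\(\operatorname{Var}I\in[1,2]\), \(|\lambda|\ge c\) and
\(u\le\tau\le C\eta w\). For small \(\eta\), it follows that
\[
 EY\le-(1-C\eta)u+C\eta w^2,\qquad EY^2\ge cw^2,\qquad
 E|Y|^3\le Cw^3\le C\eta w^2 .
\]
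Every real \(y\) satisfies
\[
 |1+y|^p\le1+py-\tfrac12p(1-p)y^2+C|y|^3 .
\]
This is Taylor's theorem for \(|y|\le1/2\), and elsewhere the cubic term
dominates once \(C\) is large. As \(p>3/4\), we obtain
\(E|1+Y|^p\le1-\frac34u-cw^2\) for small \(\eta\). Applying
\(|y+y'|^p\le|y|^p+|y'|^p\) to \eqref{eq:recursion} proves
\eqref{eq:contraction}.
\end{proof}

\section{Proofs of the main results}\label{app:main}

We write \(\gamma_t=\gamma(s_t)\).

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take \(\hat\theta=\theta^e\), fix a small \(\eta\) as in
Theorem~\ref{thm:contraction}, and put \(\overline V=2/\eta\). Fix \(r\) and
\(V^e\ge\overline V\). We work under \(P^\pi_\vartheta\), where
\(I_{t+1}=\nu_t+\varepsilon_{t+1}\) with bias
\(\nu_t=(\vartheta-\theta_t)\cdot d(x_{t+1})\). Let
\[
 \Delta_t=|a_t-a^e|+|b_t-b^e|+|\bar x_t-x^e|+|V_t-V^e| .
\]

\emph{A neighborhood of the equilibrium.} Let \(s^e\) be the state with mean
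\(\theta^e\) and \((u,\bar x,w)=(0,x^e,1/V^e)\). It lies in the interior of
\(\N(\sigma)\) when \(\eta\) is small. Its predictive variance
\(1+(x-x^e)^2/V^e\) has value one and slope zero at \(x^e\), so
\(g_x(x^e;s^e)=g_x(x^e;\theta^e,0)=0\). Lemma~\ref{lem:myopic}(ii) gives
\(\xi(s^e)=x^e\), and hence \(q(s^e)=0\) and \(\gamma(s^e)=0\).

If \(\Delta_t\) and \(u_t\) are small, then \(s_t\) is close to \(s^e\). By
Theorem~\ref{thm:comparison}, \(x_{t+1}\) is then close to \(x^e\), and by
\eqref{eq:nosurprise}, \(\nu_t\) is close to zero. So there is \(r'\in(0,r)\),
independent of the prior and the policy, such that \(\Delta_t<r'\) and
\(u_t<r'\) imply
\[
 V^e/2\le V_t\le2V^e,\qquad s_t\text{ is \(\eta\)-settled},\qquad
 |\nu_t|\le\eta w_t .
\]
If \(b^e\ne\beta\), we also take \(r'<|b^e-\beta|\). Assume \(u_0<r'\), and let
\(T\) be the first date with \(\Delta_t\ge r'\). Constants may now depend on
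\(\vartheta\), \(V^e\) and \(r'\). We write \(o(1)\) for a bound that vanishes
as \(\Delta_0+u_0\to0\), uniformly over priors and optimal policies.

\emph{Total sensitivity.} Put \(f_t=E[|\gamma_t|^p;\,t<T]\). Before \(T\), the
variance \(w_t\) is bounded below, so \eqref{eq:contraction} gives
\(f_{t+1}\le(1-c)f_t+Cu_t^{2p}\). Since \(2p>1\),
\[
 \sum_tf_t\le C\Bigl(|\gamma_0|^p+\sum_tu_t^{2p}\Bigr)=o(1).
\]
The function \(\gamma\) is bounded. Before \(T\), we also have
\(|k_t|\le C(|\gamma_t|+u_t)\) and \(|D_t|=V_t|k_t\cdot\be_2|\le C|k_t|\).
Hence
\begin{equation}\label{eq:total}
 E\sum_{t<T}\bigl(|\gamma_t|+|k_t|^2+D_t^2+u_t^2\bigr)=o(1).
\end{equation}

\emph{Total bias.} Let \(\ell_t=(\vartheta-\theta_t)\cdot d(\bar x_t)\), so
that \(\ell_0=o(1)\) and \(\nu_t=\ell_t+(\beta-b_t)D_t\). In precision form,
Bayes' rule gives
\[
 \Sigma_t^{-1}(\vartheta-\theta_t)=\Sigma_0^{-1}(\vartheta-\theta_0)
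 -\sum_{j=1}^td(x_j)\varepsilon_j .
\]
Its first coordinate is \(A_t\ell_t=A_0\ell_0-\sum_{j\le t}\varepsilon_j\).
Thus \(\ell_t\to0\) almost surely, and
\[
 E\sum_tu_t|\ell_t|\le A_0|\ell_0|\sum_tu_t^2+\sum_tu_t^{3/2}=o(1).
\]
Before \(T\), both \(\nu_t\) and \(b_t\) are bounded, so
\(|k_t||\nu_t|\le C(|\gamma_t|+u_t|\ell_t|+u_t|D_t|)\). With
\eqref{eq:total}, this gives \(E\sum_{t<T}|k_t||\nu_t|=o(1)\).

\emph{No exit.} By \eqref{eq:update},
\[
 \theta_{t\wedge T}-\theta_0
 =\sum_{j<t\wedge T}\frac{k_j\varepsilon_{j+1}}{1+\tau_j}
 +\sum_{j<t\wedge T}\frac{k_j\nu_j}{1+\tau_j}.
\]
By \eqref{eq:total} and Doob's inequality, the first sum is a convergent
martingale whose supremum is \(o(1)\) in \(L^2\). The second sum has expected
total variation \(o(1)\). So do \(\bar x_{t\wedge T}\) and \(V_{t\wedge T}\),
since by \eqref{eq:design} their increments are bounded by \(u_t|D_t|\) and
\(D_t^2\). Therefore
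\[
 r'\,P^\pi_\vartheta(T<\infty)\le E\sup_t\Delta_{t\wedge T}=o(1).
\]
Choose \(\overline A\) and \(r_0\) so that this probability is at most
\(\epsilon\). On \(\{T=\infty\}\), statement (i) holds. Almost surely on this
event, the series above converge, \(D_t\to0\) and \(\ell_t\to0\), which is
(ii). Finally, \(|b_\infty-b^e|\le r'\) gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
We work under \(P^{\mu,\pi}\). Fix \(\hat\theta\in\Theta^R\) and
\(\eta\in(0,\sigma)\), with \(\eta\) small enough for
Theorem~\ref{thm:contraction} if \(\hat\theta\in\Theta^I\). We show that
\[
 F=\{V_\infty=\infty,\ |\vartheta-\hat\theta|<\eta\}
\]
is null. Constants in the \(O\)-terms below may depend on the path.

Almost surely on \(F\), Lemma~\ref{lem:limits} gives \(s_t\to(\vartheta,0)\),
so \(s_t\in\N(\sigma)\) for all large \(t\). With \(x^*=\xi(\vartheta,0)\),
Theorem~\ref{thm:comparison} gives
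\begin{equation}\label{eq:action}
 |x_{t+1}-x^*|=O\bigl(|\theta_t-\vartheta|+\|\Sigma_t\|\bigr).
\end{equation}
Hence \(x_t\to x^*\), \(\bar x_t\to x^*\) and \(D_t\to0\). By
\eqref{eq:design}, \(u_t/w_t=V_t/A_t\to0\).

\emph{Interior optimum.} Let \(\hat\theta\in\Theta^I\), and let \(T_i\) be the
first date \(t\ge i\) at which \(s_t\) is not \(\eta\)-settled. The limits
above show that, almost surely on \(F\), \(T_i=\infty\) for some \(i\). For
\(i\le t<T_i\), multiply \eqref{eq:contraction} by
\(A_{t+1}^{3/4}\le A_t^{3/4}(1+\frac34u_t)\) to get
\[
 E\bigl[A_{t+1}^{3/4}|\gamma_{t+1}|^p\bigm|\F_t\bigr]
 \le A_t^{3/4}|\gamma_t|^p+CA_t^{-21/20}.
\]
So \(A_t^{3/4}|\gamma_t|^p+C\sum_{j\ge t}A_j^{-21/20}\), started at \(i\) and
stopped at \(T_i\), is a nonnegative supermartingale. It is almost surely
bounded. Thus, almost surely on \(F\), \(\gamma_t=O(t^{-5/6})\), and
\(k_t=O(t^{-5/6})\) by Theorem~\ref{thm:contraction}(i). Since
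\(\Sigma_t\to0\), summing \eqref{eq:update} gives
\[
 \frac1{V_t}\le\|\Sigma_t\|\le\sum_{j\ge t}|k_j|^2=O(t^{-2/3}).
\]
Lemma~\ref{lem:limits}(i) and \eqref{eq:action} now give
\(|x_{t+1}-x^*|=O(t^{-1/3}\sqrt{\log t})\). The running average \(\bar x_t\)
obeys the same bound, and hence so does \(D_t\). By \eqref{eq:design},
\(V_t=O(t^{1/3}\log t)\). The bounds on \(1/V_t\) and \(V_t\) are incompatible,
so \(F\) is null.

\emph{Boundary optimum.} Let \(\hat\theta\in\Theta^B\), so that \(\gamma=0\)
and \(x^*=\hat x\). Put \(h_t=|\bar x_t-\hat x|\) and \(H_t=1+A_th_t\). Almost
surely on \(F\), \eqref{eq:gain} and \eqref{eq:comparison} give
\[
 |x_{t+1}-\hat x|=O\bigl((u_t+h_t)^2\bigr)=O(u_t+h_t)\,u_tH_t=o(1/t)\,H_t .
\]
By \eqref{eq:design}, \(H_{t+1}\le H_t+|x_{t+1}-\hat x|=(1+o(1/t))H_t\), so
\(H_t=O(t^{1/4})\). Then \(h_t\) and \(D_t\) are \(O(t^{-3/4})\), and
\(V_\infty<\infty\). So \(F\) is null in this case too.

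\emph{Covering the regular set.} Countably many of the open balls
\(\{|\vartheta-\hat\theta|<\eta\}\) cover \(\Theta^R\). Hence
\(V_\infty<\infty\) almost surely on \(\{\vartheta\in\Theta^R\}\), and
Lemma~\ref{lem:limits} gives
\[
 0=P^{\mu,\pi}(\W^c,\ \vartheta\in\Theta^R)
 =\int_{\Theta^R}P^\pi_\vartheta(\W^c)\,\mu(d\vartheta).
\]
The first equality proves the identity for every Borel
\(B\subseteq\Theta^R\). The second proves the fixed-truth statement, because
\(\mu\) has a strictly positive density.
\end{proof}

\end{document}
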